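\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tOmega}{\tilde{\Omega}}
\newcommand{\zbar}{{\overline{z}}}
\newcommand{\wbar}{{\overline{w}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Lewy's theorem for curved metrics: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lewy's theorem of 1936 says that a one-to-one harmonic mapping of a planar domain has no critical points. Heinz, and Schoen and Yau, found versions for curved targets. Martin showed that an orientation preserving mapping which is harmonic for a smooth conformal metric is locally quasiregular, and is a diffeomorphism when its degree is $1$. We give a short proof of Martin's theorem, including its maximum and minimum principles for the distortion. It rests on two integrating factors and the minimum principle for superharmonic functions. We also correct the statement of the theorem at branch points.
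\end{abstract}

\section{Introduction}

H. Lewy \cite{Lewy} proved in 1936 that an injective harmonic mapping of a planar domain is a diffeomorphism. E. Heinz \cite{Heinz1,Heinz2} extended this to a class of nonlinear elliptic systems; see also F. Schulz \cite{Schulz}. The singularities of harmonic maps between surfaces were described by J.C. Wood \cite{Wood}. In their work on univalent harmonic maps, R. Schoen and S.T. Yau \cite[Proposition 2.2]{SY} showed that a non-negative Jacobian either vanishes identically or has isolated zeros.

G.J. Martin \cite{Martin} proved a stronger statement: the modulus of the Beltrami coefficient stays locally away from $1$, even at branch points. This gives a Stoilow factorisation and Lewy's theorem for every smooth metric. Bounded distortion has since been used to obtain a Lewy theorem in three dimensions, by D. Kalaj and J.-F. Zhu \cite{KZ}.

The arguments of \cite{SY} and \cite{Martin} apply an integral inequality of Heinz to $-\log|\mu_f|$, where $\mu_f$ is the Beltrami coefficient; so does that of Y. Benoist and D. Hulin \cite[\S 5.2]{BH}. The Laplacian of this function is computed where $f_zf_\zbar\neq0$, and the remaining points need separate treatment. In \cite{Martin} this is a term by term study of the Taylor series, and it is the longest part of the proof. Here we give one argument which applies at every point.

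We prove Martin's theorem in the following form. The terms are defined below.

\begin{theorem}\label{main}
Let $\Omega,\tOmega\subset\IC$ be domains, and let $\rho(w)|dw|$ be a smooth metric on $\tOmega$ with curvature $\cK_\rho$. Let $f:\Omega\to(\tOmega,\rho)$ be harmonic and orientation preserving, and let $U$ be a relatively compact subdomain of $\Omega$.
\begin{enumerate}
\item[(i)] The set $B=\{z:J(z,f)=0\}$ is discrete in $\Omega$. It consists of the branch points of $f$, that is, the points of local degree at least $2$. If $f$ has degree $1$, then $B$ is empty and $f$ is a diffeomorphism onto its image.
\item[(ii)] There are a quasiconformal $g:U\to\IC$ and a holomorphic $\varphi:g(U)\to\IC$ with $f=\varphi\circ g$ on $U$. The map $g$ is a diffeomorphism on $U\setminus B$, and $|\mu_g|^2$ and the distortion $\IK(z,g)$ extend smoothly to $U$.
\item[(iii)] If $\cK_\rho\geq0$, then $\log|\mu_g|$ and $\IK(z,g)$ are subharmonic. They attain no maximum on a subdomain of $U$ unless they are constant there.
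\item[(iv)] If $\cK_\rho\leq0$, then $\log|\mu_g|$ is superharmonic where $|\mu_g|\neq0$. The functions $|\mu_g|$ and $\IK(z,g)$ attain no minimum on a subdomain of $U$ unless they are constant there or the minimum of $|\mu_g|$ is $0$.
\end{enumerate}
\end{theorem}

The statement in \cite{Martin} (we refer to the arXiv version) calls $g$ a diffeomorphism on all of $U$, and calls the distortion itself superharmonic in (iv). Read literally, both assertions are false, as we show in \S\ref{examples}. The argument given there concerns a quasiconformal $g$ and the function $\log|\mu_g|$, as above.

The proof runs as follows. Integrating factors $e^s$ and $e^t$ make $f_z$ holomorphic and $f_\zbar$ antiholomorphic. Then $|\mu_f|^2$ is visibly smooth, and the curvature appears in $\Delta(s-t)$. The minimum principle, applied to $1-|\mu_f|^2$, gives $|\mu_f|<1$, and a winding number identifies the branch points. We need neither the Hopf differential, nor Heinz's inequality, nor the distortion theorems of quasiconformal theory.

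The ingredients are classical. The integrating factors are the smooth case of the similarity principle of Carleman, Bers and Vekua \cite{Vekua}, the usual tool for showing that $f_z$ and $f_\zbar$ have isolated zeros \cite{SY}. Identity (\ref{bochner}) below is a form of the Bochner formulas of \cite{SY}. Reading the local degree from the leading term is as in \cite{Wood} and \cite[\S2]{Martin}. The simplification comes from two choices. We take the Bochner identity to be an identity for the exponents $s$ and $t$, which have no singularities, and we work with $1-|\mu_f|^2$ in place of $-\log|\mu_f|$.

\subsection{Harmonic mappings}

Let $\rho$ be smooth and positive on $\tOmega$. A smooth mapping $f:\Omega\to\tOmega$ is {\em harmonic} if it satisfies the tension equation
\begin{equation}\label{tension}
f_{z\zbar}+A(f)\,f_z\,f_\zbar=0,\qquad A=(\log\rho^2)_w .
\end{equation}
(In \cite{Martin} the coefficient is written $(\log\rho)_w$. This amounts to replacing $\rho$ by $\rho^{1/2}$, which does not change the sign of the curvature.) Since $\cK_\rho=-\rho^{-2}\Delta\log\rho$, we have
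\begin{equation}\label{curv}
A_\wbar=-\tfrac12\,\cK_\rho\,\rho^2 .
\end{equation}

Write $J=J(z,f)=|f_z|^2-|f_\zbar|^2$. {\em Orientation preserving} means that $J\geq0$ and $J\not\equiv0$. From now on $f$ is harmonic and orientation preserving.

The {\em local degree} of $f$ at $z_0$ is the winding number of $f-f(z_0)$ along small circles about $z_0$. We say that $f$ has {\em degree $1$} if no regular value is taken more than once. As $J\geq0$, this includes proper maps of Brouwer degree $1$, and it includes injective maps. For an injective map the orientation hypothesis is only a normalisation. Its local degree is constantly $1$ or $-1$, so $J$ has one sign, and its image is open, so $J\not\equiv0$ by Sard's theorem. If $J\leq0$ one considers $f(\zbar)$.

\subsection{Quasiconformality}

The Beltrami coefficient and the distortion of $f$ are
\[
\mu_f=\frac{f_\zbar}{f_z},\qquad \IK(z,f)=\frac{1+|\mu_f|^2}{1-|\mu_f|^2}.
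\]
A mapping in $W^{1,2}_{loc}(U)$ is {\em quasiregular} if $|f_\zbar|\leq\kappa|f_z|$ almost everywhere for some constant $\kappa<1$. It is {\em quasiconformal} if it is also a homeomorphism.

As in \cite{Martin}, we quote the Stoilow factorisation theorem \cite[Theorems 5.3.4 and 5.5.1]{AIM}: {\em a quasiregular mapping of a bounded domain $U$ can be written $\varphi\circ g$, with $g:U\to\IC$ quasiconformal and $\varphi$ holomorphic on $g(U)$.} It is used only to produce $g$ and $\varphi$, after quasiregularity has been proved.

\section{Integrating factors and the complex dilatation}

Throughout, $D$ denotes an open disk whose closure lies in $\Omega$. For $u\in C^\infty(\Omega)$ the equation $s_\zbar=u$ has a smooth solution on $D$: multiply $u$ by a cutoff function equal to $1$ on $D$ and convolve with $1/(\pi z)$. By conjugation, so does $t_z=u$.

\begin{lemma}\label{factors}
On $D$ there are smooth functions $s,t$ and holomorphic functions $h,k$ such that
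\begin{equation}\label{rep}
f_z=e^{-s}\,h,\qquad f_\zbar=e^{-t}\,\overline{k},
\end{equation}
and
\begin{equation}\label{bochner}
\Delta(s-t)=2\,\cK_\rho(f)\,\rho^2(f)\,J .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Solve $s_\zbar=A(f)f_\zbar$ and $t_z=A(f)f_z$. The tension equation says that $(e^sf_z)_\zbar=0$ and $(e^tf_\zbar)_z=0$, which is (\ref{rep}). In $s_{\zbar z}-t_{z\zbar}$ the two terms $A(f)f_{z\zbar}$ cancel, leaving
\[
(s-t)_{z\zbar}=\big(A_wf_z+A_\wbar\,\overline{f_\zbar}\big)f_\zbar-\big(A_wf_\zbar+A_\wbar\,\overline{f_z}\big)f_z=-A_\wbar\,J ,
\]
with the derivatives of $A$ evaluated at $f$. Now use (\ref{curv}). \hfill$\Box$

\begin{theorem}\label{smooth}
The zeros of $f_z$ are isolated, and $|\mu_f|^2$ extends to a smooth function $m:\Omega\to[0,1]$. On each $D$,
\begin{equation}\label{m}
m=e^{\psi}|\omega|^2,\qquad \Delta\psi=4\,\cK_\rho(f)\,\rho^2(f)\,J,
\end{equation}
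where $\psi=2\,{\rm Re}(s-t)$ and $\omega=k/h$ is holomorphic.
\end{theorem}

\noindent{\bf Proof.} By (\ref{rep}), on each $D$ the function $f_z$ vanishes identically or has isolated zeros. Since $\Omega$ is connected, the same alternative holds on $\Omega$, and $f_z\equiv0$ is excluded because $J>0$ somewhere. Away from the zeros of $h$ we have $e^\psi|k/h|^2=|\mu_f|^2\leq1$. So $k/h$ is bounded near these zeros, and its singularities are removable. The formula for $\Delta\psi$ is (\ref{bochner}). \hfill$\Box$

\medskip

From here on $|\mu_f|$ means $\sqrt m$. By continuity $J=(1-m)|f_z|^2$ at every point of $\Omega$. Differentiating (\ref{m}) gives, again at every point of $D$,
\begin{equation}\label{lap}
\Delta m=4e^\psi\,|\omega'+\psi_z\,\omega|^2+m\,\Delta\psi\;\geq\;m\,\Delta\psi .
\end{equation}

\section{A minimum principle for $1-|\mu_f|^2$}

\begin{theorem}\label{strict}
We have $|\mu_f|<1$ everywhere in $\Omega$.
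\end{theorem}

\noindent{\bf Proof.} Put $v=1-m\geq0$, so that $J=v|f_z|^2$. By (\ref{lap}) and (\ref{m}), on $D$ we have
\[
\Delta v\leq-4\,m\,\cK_\rho(f)\,\rho^2(f)\,|f_z|^2\,v\leq c^2v
\]
for some constant $c>0$. Hence the function
\[
V(z,\tau)=v(z)\cos c\tau,\qquad z\in D,\quad |\tau|<\frac{\pi}{2c},
\]
is non-negative and superharmonic on a cylinder in $\IR^3$, since its Laplacian is $(\Delta v-c^2v)\cos c\tau\leq0$. If $v$ has a zero in $D$, then $V$ attains its minimum $0$ and so vanishes identically. Thus $\{v=0\}$ is both open and closed in $\Omega$. It is not all of $\Omega$, as $J\not\equiv0$, so it is empty. \hfill$\Box$

\medskip

The last step is a case of E. Hopf's strong maximum principle \cite{Hopf}. The device of the extra variable is familiar from Duffin's work on the equation $\Delta v=c^2v$, \cite{Duffin}.

\section{Branch points and factorisation}

By Theorem \ref{strict}, $J$ vanishes exactly where $f_z$ does. So $B$ is discrete, and $B\cap D$ is the zero set of $h$.

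\begin{lemma}\label{degree}
If $h$ vanishes to order $n\geq0$ at $z_0\in D$, then $f$ has local degree $n+1$ at $z_0$.
\end{lemma}

\noindent{\bf Proof.} Take $z_0=0$. From (\ref{rep}) and $k=\omega h$,
\[
f_z=az^n+O(|z|^{n+1}),\qquad f_\zbar=b\,\zbar^{\,n}+O(|z|^{n+1}),
\]
where $a\neq0$ and $|b/a|^2=m(0)<1$. Integration along radii gives
\[
(n+1)\big(f(z)-f(0)\big)=az^{n+1}+b\,\zbar^{\,n+1}+O(|z|^{n+2}).
\]
On small circles the first term on the right is larger in modulus than the sum of the others, so the winding number is $n+1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

(i) Lemma \ref{degree} shows that $B$ is the set of branch points. Suppose $z_0\in B$. Since $J\geq0$, each regular value close to $f(z_0)$ has $n+1\geq2$ preimages near $z_0$, and there are such values because $f(B)$ is countable. So if $f$ has degree $1$, then $B$ is empty. In that case $f$ is a local diffeomorphism and every value is regular, so $f$ is also injective.

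(ii) The continuous function $|\mu_f|$ is less than $1$ on the compact set $\overline U$. Hence $f$ is quasiregular on $U$, and Stoilow's theorem gives $f=\varphi\circ g$. Near a point of $U\setminus B$ the map $f$ is a diffeomorphism. Therefore $\varphi=f\circ g^{-1}$ is injective, hence conformal, near the corresponding point, and $g=\varphi^{-1}\circ f$ is locally a diffeomorphism with $\mu_g=\mu_f$. So $|\mu_g|^2=m$ and $\IK(z,g)=(1+m)/(1-m)$, and both are smooth on $U$.

(iii), (iv) By (\ref{m}) we have locally
\[
\log|\mu_g|=\tfrac12\psi+\log|\omega| .
\]
The term $\log|\omega|$ is subharmonic (we allow the constant $-\infty$), and it is harmonic where $|\mu_g|\neq0$. If $\cK_\rho\geq0$, then $\Delta\psi\geq0$, so $\log|\mu_g|$ is subharmonic. By (\ref{lap}) so is $m$, and hence so is the increasing convex function $(1+m)/(1-m)$ of $m$. The maximum principle gives (iii).

If $\cK_\rho\leq0$, then $\Delta\psi\leq0$, so $\log|\mu_g|$ is superharmonic where $|\mu_g|\neq0$. If $|\mu_g|$ attains a positive minimum on a subdomain, it has no zeros there and is constant by the minimum principle. As $\IK(z,g)$ is a strictly increasing function of $|\mu_g|$, this proves (iv). \hfill$\Box$

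\subsection{The form of the statement}\label{examples}

None of the qualifications in Theorem \ref{main} can be dropped. In the examples $\rho\equiv1$.

First, $g$ need not be a diffeomorphism at a branch point. The map $f=z^2+\frac12\zbar^{\,2}$ has $J=3|z|^2$ and $\mu_f=\zbar/(2z)$. If $f=\varphi\circ g$ with $g$ a $C^1$ quasiconformal diffeomorphism near $0$, then $\mu_g$ is a continuous extension of $\mu_f$ to $0$. No such extension exists.

In fact, for any metric and any non-holomorphic $f$, the map $g$ fails to be a $C^\infty$ diffeomorphism at {\em every} point of $B\cap U$. Place such a point at $0$. The connectedness argument of Theorem \ref{smooth}, applied to $f_\zbar$, shows that $k\not\equiv0$. So (\ref{rep}) gives $\mu_f=E\,\zbar^{\,l}/z^n$ near $0$, with $l\geq n\geq1$ and $E$ smooth and non-vanishing. This has no smooth extension, since $\partial_\zbar^{\,l}(\zbar^{\,l}/z^n)=l!/z^n$ is unbounded. Thus (ii) gives the exact set on which $g$ is a smooth diffeomorphism. For holomorphic $f$ one can take $g(z)=z$.

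Next, the map $f=z+\frac12\zbar^{\,2}$ of the unit disk has $|\mu_f|=|z|$. Both $|\mu_f|$ and $\IK(z,f)$ have positive Laplacian away from $0$, so superharmonicity in (iv) must refer to $\log|\mu_g|$.

Finally, affine maps have constant distortion, which accounts for the constant case in (iii) and (iv). The map $f={\rm Re}\,z$ is neither constant nor open, so it has no factorisation, and the hypothesis $J\not\equiv0$ is needed.

\end{document}
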